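\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oZ}{\overline{Z}}

\begin{document}

\begin{center}
{\large \bf Equivariant Kazhdan-Lusztig polynomials\\ of parallel connections of matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The thagomizer matroid is the parallel connection of $n$ triangles. Xie and Zhang expressed its equivariant Kazhdan-Lusztig polynomial through those of the uniform matroids of corank one, and Xie, Zhang, and Zhong extended this to the full automorphism group. We prove that a subtraction-free formula of the same shape holds for the parallel connection of arbitrary matroids, under any group permuting the factors. For uniform factors we make the formula explicit by the Pieri rule. These results are deduced from a signed formula for generalized parallel connections along a modular flat of any rank.

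\noindent {AMS Classification 2020:} 05B35, 05E05, 20C30.

\section{Introduction}

The Kazhdan-Lusztig polynomial $P_M(t)$ of a matroid $M$ is due to Elias, Proudfoot, and Wakefield~\cite{EPW}. For a finite group $W$ acting on $M$, Gedeon, Proudfoot, and Young~\cite{GPY} refined it to a graded virtual representation $P_M^W(t)$. Braden, Huh, Matherne, Proudfoot, and Wang~\cite[Theorem 1.3]{BHMPW} proved that its coefficients are honest representations. These representations have been determined for several families, including uniform matroids~\cite{GPY}, paving matroids~\cite{KNPV}, and braid matroids~\cite{FL}. All matroids below are loopless.

Let $U_{m,d}$ denote the uniform matroid of rank $d$ on $m+d$ elements, and let $V_\lambda$ denote the Specht module of shape $\lambda$. We put $C_0(t):=1$, $C_1(t):=0$, and
\[
C_k(t):=t\,P_{U_{1,k-1}}^{S_k}(t)=\sum_{i=0}^{\lfloor k/2\rfloor-1}V_{(k-2i,2^i)}\,t^{i+1}\qquad(k\ge 2),
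\]
where the last equality is from~\cite{PWY}. For the thagomizer matroid $T_n$, which is the graphic matroid of $K_{1,1,n}$, Xie and Zhang~\cite{XZ} proved that
\begin{align}\label{eq-XZ}
P_{T_n}^{S_n}(t)=\sum_{k=0}^n\Ind_{S_{n-k}\times S_k}^{S_n}\bigl(V_{(n-k)}\otimes C_k(t)\bigr),
\end{align}
and deduced a conjecture of Gedeon~\cite{Ged}. Recently Xie, Zhang, and Zhong~\cite{XZZ} lifted~\eqref{eq-XZ} to the hyperoctahedral group $S_2\wr S_n$.

The matroid $T_n$ consists of $n$ triangles glued at one element. More generally, let $M_1,\dots,M_n$ be matroids whose ground sets $E_1,\dots,E_n$ pairwise meet in one element $o$. Their \emph{parallel connection} $M=M_1\parallel\cdots\parallel M_n$ is the matroid on $\bigcup_i E_i$ whose flats are the sets meeting each $E_i$ in a flat. Braden and Vysogorets~\cite[Theorem 3.2]{BV} related $P_M(t)$ to $P_{M\setminus o}(t)$, which computes either polynomial when the other is known. In this way Ferroni, Matherne, and Vecchi~\cite{FMV} obtained the equivariant polynomial of two glued cycles.

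Our aim is to show that the triangles in~\eqref{eq-XZ} can be replaced by arbitrary matroids, with the same representations $C_k(t)$. Two definitions are needed.

First, let $W$ act on any matroid $M$, fixing an element $o$, and attach $k$ triangles at $o$. The group $W\times(S_2\wr S_k)$ acts on the resulting matroid $M\parallel T_k$. We define $t^kP^W_{M,k}(t)$ to be the part of its equivariant Kazhdan-Lusztig polynomial on which the group $S_2\wr S_k$ of signed permutation matrices acts by the determinant. Thus $P^W_{M,k}(t)$ is an honest graded representation of $W$, and $P^W_{M,0}(t)=P^W_M(t)$. Lemma~\ref{lem-expand} shows that $P^W_{M,k}(t)$ is a polynomial, vanishes for $k\ge\rk M$, and is computed by a recursion over the flats of $M$ alone.

Second, we say that a group $W$ acting on $M_1\parallel\cdots\parallel M_n$ \emph{permutes the factors} if it fixes $o$ and acts on $\{1,\dots,n\}$ so that $wE_i=E_{w(i)}$. Let $W_i$ be the stabilizer of $i$. For $\bk=(k_1,\dots,k_n)\in\mathbb{Z}_{\ge0}^n$, let $W_\bk$ be its stabilizer and $|\bk|$ the sum of its entries. Let $H_\bk(t)$ be the graded subspace of $C_{|\bk|}(t)$ on which the Young subgroup $S_\bk=S_{k_1}\times\cdots\times S_{k_n}$ acts by the sign character. An element $w\in W_\bk$ acts on $H_\bk(t)$ through the permutation $\widehat w\in S_{|\bk|}$ that carries the $i$th block onto the $w(i)$th block in increasing order.

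\begin{thm}\label{thm-main}
Let $M=M_1\parallel\cdots\parallel M_n$ be a parallel connection of arbitrary matroids, and let $W$ permute the factors. Then
\begin{align}\label{eq-main}
P_M^W(t)=\sum_{\bk\in\mathbb{Z}_{\ge0}^n/W}\Ind_{W_\bk}^W\Bigl(H_\bk(t)\otimes\bigotimes_{i=1}^nP^{W_i}_{M_i,k_i}(t)\Bigr),
\end{align}
where $W_\bk$ acts on the last product by tensor induction, permuting the tensor factors without signs.
\end{thm}

For a triangle with its action of $S_2$, the only nonzero polynomials $P^{S_2}_{U_{1,2},k}(t)$ are $V_{(2)}$ for $k=0$ and $V_{(1,1)}$ for $k=1$. Moreover $H_\bk(t)=C_{|\bk|}(t)$ for $\bk\in\{0,1\}^n$. Hence Theorem~\ref{thm-main} contains both~\eqref{eq-XZ} and~\cite[Theorem 1.1]{XZZ}. For two factors it takes a particularly simple form.

\begin{cor}\label{cor-two}
If $W_1$ and $W_2$ act on $M_1$ and $M_2$, fixing $o$, then
\[
P^{W_1\times W_2}_{M_1\parallel M_2}(t)=\sum_{k\ge0}t^k\,P^{W_1}_{M_1,k}(t)\otimes P^{W_2}_{M_2,k}(t).
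\]
\end{cor}

For equal factors we obtain the multiplicity of each irreducible representation, which is what Gedeon's conjecture describes for $T_n$. Let $\ch$ be the Frobenius characteristic map, let $\langle\,,\rangle$ be the Hall inner product, extended bilinearly in $t$, and put $\mathcal C:=\sum_{k\ge0}\ch C_k(t)$. Square brackets denote plethysm, in which $t$ is treated as a variable.

\begin{cor}\label{cor-wreath}
Let $W$ act on $M$, fixing $o$. For an irreducible character $\rho$ of $W$, let $m_{\rho,k}(t)$ be its graded multiplicity in $P^W_{M,k}(t)$, and set $f_\rho:=\sum_km_{\rho,k}(t)e_k$. The irreducible representation of $W\wr S_n$ indexed by a family of partitions $(\lambda(\rho))_\rho$ has graded multiplicity
\[
\Bigl\langle\,\prod_\rho s_{\lambda(\rho)}[f_\rho],\ \mathcal C\Bigr\rangle
\]
in the equivariant Kazhdan-Lusztig polynomial of the parallel connection of $n$ copies of $M$.
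\end{cor}

We determine the new polynomials for all uniform matroids. For a partition $\mu$, let $\Gamma_n(\mu)$ be the sum of the $V_\lambda$ over all $\lambda\vdash n$ such that $\lambda/\mu$ is a horizontal strip and $\ell(\lambda)=\ell(\mu)$. If $\mu$ is not a partition, put $\Gamma_n(\mu):=0$.

\begin{thm}\label{thm-uniform}
For $m,d\ge1$ and $k\ge0$, we have
\[
P^{S_{m+d-1}}_{U_{m,d},k}(t)=\sum_{i\ge0}\Gamma_{m+d-1}(m,2^i,1^k)\,t^i+\sum_{i\ge1}\Gamma_{m+d-1}(m+1,2^{i-1},1^{k+1})\,t^i.
\]
\end{thm}

The case $m=1$ covers any number of cycles, of any lengths, with a common edge. For example, the $4$-cycle gives $V_{(3)}+V_{(2,1)}t$, $V_{(2,1)}$ and $V_{(1,1,1)}$ for $k=0,1,2$. So the book with $n$ quadrilateral pages has Kazhdan-Lusztig polynomial $\langle(1+2t+2e_1+e_2)^n,\mathcal C\rangle$, which is $1+26t+57t^2+15t^3$ for $n=3$.

Finally, we allow the common part to have any rank. Call a subset $N$ of the ground set of a matroid \emph{modular} if
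\begin{align}\label{eq-modular}
\rk(F\cup N)+\rk(F\cap N)=\rk F+\rk N\qquad\text{for every flat }F.
\end{align}
Examples are single elements, modular flats, and the edge sets of cliques in a graph. We also write $N$ for the restriction to this subset. Suppose that the ground sets of $M_1,\dots,M_n$ pairwise meet in a common restriction $N$ that is modular in each $M_i$. Then the sets meeting each $E_i$ in a flat are again the flats of a matroid $M=M_1\parallel_N\cdots\parallel_NM_n$, the \emph{generalized parallel connection} of Brylawski~\cite{Bry}. A group permuting the factors is now required to preserve the set $N$. For $w\in W$ and each cycle $c$ of $w$ on $\{1,\dots,n\}$, choose $i\in c$, put $M_c:=M_i$, and let $w_c$ be the automorphism $w^{|c|}$ of $M_c$.

A \emph{flag} of $N$ is a chain $\G=(\varnothing=G_0\subsetneq G_1\subsetneq\cdots\subsetneq G_l=N)$ of flats of $N$. Put $a_j:=\rk G_j-\rk G_{j-1}$. Let $\Delta$ be the linear operator on Laurent polynomials in $v$ given by
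\[
\Delta(1)=0,\qquad \Delta(v^a)=v^{-a},\qquad\Delta(v^{-a})=-v^{-a}\qquad(a>0).
\]
Let $\Phi_\G\colon\mathbb C[v^{\pm1},v_1^{\pm1},\dots,v_l^{\pm1}]\to\mathbb C[v^{\pm1}]$ be the $\mathbb C[v^{\pm1}]$-linear map with
\[
\Phi_\G(v_1^{m_1}\cdots v_l^{m_l})=\Delta\bigl(v^{a_1+m_1}\Delta\bigl(v^{a_2+m_2}\cdots\Delta(v^{a_l+m_l})\cdots\bigr)\bigr).
\]
For $l=0$ it is the identity. To each factor we attach a Laurent polynomial $A^\G_{M_c}$, defined by the recursion~\eqref{eq-def} over the flats of that factor. We write $P_M(w;t)$ for the character of $P^W_M(t)$ at $w$.

\begin{thm}\label{thm-modular}
Let $M=M_1\parallel_N\cdots\parallel_NM_n$, and let $W$ permute the factors. For every $w\in W$, we have
\[
P_M(w;v^2)=v^{\rk M}\sum_{\G}\Phi_\G\Bigl(\prod_cA^\G_{M_c}\bigl(w_c;v^{|c|},v_1^{|c|},\dots,v_l^{|c|}\bigr)\Bigr),
\]
where $\G$ ranges over the flags of $N$ fixed by $w$, and $c$ over the cycles of $w$ on $\{1,\dots,n\}$.
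\end{thm}

The number of summands is bounded in terms of $N$ alone. For instance, the complete split graph $K_{1,\dots,1,n}$ with $m$ singleton parts consists of $n$ copies of $K_{m+1}$ glued along $K_m$. Theorem~\ref{thm-modular} and Lemma~\ref{lem-corank} give its $S_m\times S_n$-character, and in particular
\[
P_{K_{1,\dots,1,n}}(v^2)=v^{m+n-1}\sum_\G\Phi_\G\Bigl(\Bigl(mv^{-1}-\sum_{j=1}^la_j(v_j+v_j^{-1})\Bigr)^{n}\Bigr),
\]
summed over the flags of $K_m$. Unlike~\eqref{eq-main}, these formulas involve signs, and we do not have a subtraction-free version when $\rk N\ge2$. Remark~\ref{rem-sharp} shows that the analogue of Corollary~\ref{cor-two} is false already in rank two.

Section~2 proves Theorem~\ref{thm-modular} from the palindromicity of the $Z$-polynomial. Section~3 specializes it to $N=\{o\}$ and obtains Theorem~\ref{thm-main} and its corollaries by a plethystic calculation. Section~4 derives Theorem~\ref{thm-uniform} from the Pieri rule.

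\section{Proof of Theorem~\ref{thm-modular}}

We begin by recalling the $Z$-polynomial and defining $A^\G_M$. We then show that $A^\G_M$ is multiplicative (Lemma~\ref{lem-mult}) and that these polynomials determine $P_M$ (Lemma~\ref{lem-flag}).

Throughout, $t=v^2$, and a Laurent polynomial is \emph{palindromic} in a variable if it is unchanged when that variable is inverted. For an automorphism $w$ of $M$, put
\[
\oP_M(w;v):=v^{-\rk M}P_M(w;v^2),\qquad \oZ_M(w;v):=\sum_{F=wF}v^{\rk F}\,\oP_{M/F}(w;v),
\]
where $F$ ranges over flats. By the formula for an induced character, $v^{\rk M}\oZ_M$ is the character of the equivariant $Z$-polynomial. The following properties hold and characterize $\oP_M$, see \cite[Corollary A.5]{BHMPW} or \cite[Theorem-Definition 2.1]{FMV}:
\begin{itemize}
\item[(a)] $\oP_M=1$ if $\rk M=0$, and $\oP_M\in v^{-1}\mathbb C[v^{-1}]$ otherwise;
\item[(b)] $\oZ_M$ is palindromic in $v$.
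\end{itemize}
This characterization goes back to~\cite{PXY,BV,Pro}, and it is also the starting point of~\cite{XZZ}. Note that for every Laurent polynomial $f$, the polynomial $\Delta f$ contains only negative powers of $v$, and $f+\Delta f$ is palindromic.

We need some standard facts on modular subsets. Let $N$ be modular in $M$, let $F$ be a flat, and put $G=F\cap N$. For $G\subseteq X\subseteq N$, the difference $\rk(X\cup F)-\rk X$ is weakly decreasing in $X$, and by~\eqref{eq-modular} it has the same value at $G$ and at $N$. It is therefore constant, so the restriction of $M/F$ to $N\setminus G$ is $N/G$. Applying~\eqref{eq-modular} to the flats containing $F$ shows that this restriction is modular in $M/F$.

If $M=M_1\parallel_N\cdots\parallel_NM_n$ and $F_i=F\cap E_i$, then
\begin{align}\label{eq-rank}
\rk F=\sum_{i=1}^n\rk F_i-(n-1)\rk G,
\end{align}
see \cite[Section 11.4]{Oxley}. It follows that $N$ is modular in $M$. Comparing flats, we also see that $M/F$ is the generalized parallel connection of the $M_i/F_i$ along $N/G$. For $N=\varnothing$ the construction is the direct sum.

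Now let $N$ be modular in an arbitrary matroid $M$, let $\G$ be a flag of $N$ of length $l$, and let $w$ be an automorphism of $M$ preserving each $G_j$. Denote by $\mathcal F$ the set of flats of $M$ that are fixed by $w$ and disjoint from $N$. For $F\in\mathcal F$, the matroid $M/F$ has the same modular restriction $N$. If $l\ge1$, let $M'$ be the contraction of $M$ by the closure of $G_1$, and let $\G'=(G_j\setminus G_1)_{1\le j\le l}$ be the induced flag of $N/G_1$.

We define $A^\G_M=A^\G_M(w;v,v_1,\dots,v_l)$, together with
\[
B^\G_M:=\sum_{F\in\mathcal F}v^{\rk F}A^\G_{M/F},
\]
by induction on $\rk M$. If $l=0$, that is, if $N=\varnothing$, we set $A^\G_M:=\oP_M$, so that $B^\G_M=\oZ_M$. If $l\ge1$, we put $S:=\sum_{\varnothing\ne F\in\mathcal F}v^{\rk F}A^\G_{M/F}$ and set
\begin{align}\label{eq-def}
A^\G_M:=\Delta S+B^{\G'}_{M'}(w;v_1,\dots,v_l)-(S+\Delta S)\big|_{v=v_1},
\end{align}
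where $\Delta$ acts on the variable $v$ only.

The definition is modelled on Stanley's local $h$-polynomials~\cite{Sta} and on the multiplicativity of nearby cycles under fibre products, but the proofs use neither. We only need the following properties.

\begin{lem}\label{lem-prop}
The polynomials $A^\G_M$ and $B^\G_M$ are palindromic in each of $v_1,\dots,v_l$. Moreover,
\begin{itemize}
\item[(i)] $A^\G_M$ contains no positive power of $v$,
\item[(ii)] $B^\G_M$ is palindromic in $v$, and
\item[(iii)] if $l\ge1$, then $B^\G_M(w;v_1,v_1,v_2,\dots,v_l)=B^{\G'}_{M'}(w;v_1,v_2,\dots,v_l)$.
\end{itemize}
\end{lem}

\begin{proof}
For $l=0$ use (a) and (b). For $l\ge1$, the last two terms of~\eqref{eq-def} do not involve $v$, and $B^\G_M=S+A^\G_M$. This gives (i), (ii) and (iii). By induction on the rank, $S$ and $\Delta S$ are palindromic in each $v_j$, and $B^{\G'}_{M'}$ is palindromic in each of its variables. Since $S+\Delta S$ is also palindromic in $v$, it stays palindromic in each $v_j$ after the substitution $v=v_1$. The first assertion follows.
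\end{proof}

For a Laurent polynomial $f$, let $f^{[a]}$ be obtained by raising every variable to the power $a$.

\begin{lem}\label{lem-mult}
In the setting of Theorem~\ref{thm-modular}, for every flag $\G$ fixed by $w$, we have
\[
A^\G_M(w)=\prod_cA^\G_{M_c}(w_c)^{[|c|]}\qquad\text{and}\qquad B^\G_M(w)=\prod_cB^\G_{M_c}(w_c)^{[|c|]}.
\]
\end{lem}

\begin{proof}
Denote the two products by $\widetilde A_M$ and $\widetilde B_M$. We use induction on $\rk M$, for all $N$ at once. Choosing $F\in\mathcal F$ amounts to choosing, for each cycle $c$, a flat $F_c$ of $M_c$ that is fixed by $w_c$ and disjoint from $N$. By~\eqref{eq-rank} we have $\rk F=\sum_c|c|\rk F_c$. Since $M/F$ is the generalized parallel connection of the $M_i/F_i$, it follows that
\[
\widetilde B_M=\sum_{F\in\mathcal F}v^{\rk F}\widetilde A_{M/F}.
\]
By induction $\widetilde A_{M/F}=A^\G_{M/F}$ for $F\neq\varnothing$, and so
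\[
\widetilde A_M-A^\G_M=\widetilde B_M-B^\G_M.
\]
The left side contains no positive power of $v$, and the right side is palindromic in $v$. Hence this difference does not depend on $v$.

If $l=0$, the difference vanishes by (a). If $l\ge1$, then $M'$ is the generalized parallel connection of the $M_i'$ and has smaller rank than $M$. By Lemma~\ref{lem-prop}(iii) and the induction hypothesis for $M'$, the right side vanishes at $v=v_1$. So it is zero.
\end{proof}

\begin{lem}\label{lem-flag}
Let $N$ be modular in a matroid $M$, and let $w$ be an automorphism of $M$ preserving $N$. Then
\begin{align}\label{eq-flag}
\oP_M(w;v)=\sum_{\G=w\G}\Phi_\G\bigl(A^\G_M(w)\bigr).
\end{align}
\end{lem}

\begin{proof}
For $N=\varnothing$ this is the definition. Let $N\neq\varnothing$, and denote the right side by $R_M$. By Lemma~\ref{lem-prop}(i), we have $R_M\in v^{-1}\mathbb C[v^{-1}]$. By induction on the rank, $R_{M/F}=\oP_{M/F}$ for every nonempty fixed flat $F$, where $M/F$ is given the modular subset $N\setminus F$. Hence
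\[
R_M-\oP_M=Y-\oZ_M,\qquad\text{where }Y:=\sum_{F=wF}v^{\rk F}R_{M/F}.
\]
A palindromic element of $v^{-1}\mathbb C[v^{-1}]$ is zero, so it is enough to prove that $Y$ is palindromic.

Group the terms of $Y$ according to $G=F\cap N$. The terms with $G=\varnothing$ add up to $\sum_\G\Phi_\G(B^\G_M)$. For $G\ne\varnothing$, with closure $\overline G$ in $M$, the flats $F$ with $F\cap N=G$ correspond to the flats of $M/\overline G$ disjoint from $N\setminus G$. Their terms add up to
\[
v^{\rk G}\sum_{\mathcal H}\Phi_{\mathcal H}\bigl(B^{\mathcal H}_{M/\overline G}\bigr),
\]
where $\mathcal H$ ranges over the fixed flags of $N/G$. The pairs $(G,\mathcal H)$ that occur are exactly the pairs $(G_1,\G')$ for the fixed flags $\G$ of $N$. Therefore
\begin{align}\label{eq-Y}
Y=\sum_{\G=w\G}\Bigl(\Phi_\G\bigl(B^\G_M\bigr)+v^{a_1}\Phi_{\G'}\bigl(B^{\G'}_{M'}\bigr)\Bigr).
\end{align}

Fix $\G$ and write $B^\G_M=\sum_\bfm g_\bfm(v)\,v_1^{m_1}\cdots v_l^{m_l}$. Each $g_\bfm$ is palindromic by Lemma~\ref{lem-prop}(ii). After renaming the variables, Lemma~\ref{lem-prop}(iii) says that
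\[
B^{\G'}_{M'}(w;v,v_1,\dots,v_{l-1})=\sum_\bfm g_\bfm(v)\,v^{m_1}v_1^{m_2}\cdots v_{l-1}^{m_l}.
\]
Put $f_\bfm:=v^{a_1+m_1}\Phi_{\G'}(v_1^{m_2}\cdots v_{l-1}^{m_l})$, so that $\Phi_\G(v_1^{m_1}\cdots v_l^{m_l})=\Delta f_\bfm$. The summand of~\eqref{eq-Y} indexed by $\G$ then equals $\sum_\bfm g_\bfm\cdot(\Delta f_\bfm+f_\bfm)$, which is palindromic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-modular}]
Substitute the first formula of Lemma~\ref{lem-mult} into~\eqref{eq-flag} and multiply by $v^{\rk M}$.
\end{proof}

We close this section by evaluating $A^\G_M$ in the two smallest cases. In the first of them, \eqref{eq-flag} becomes an alternating sum over flags of the kind found by Proudfoot, Xu, and Young~\cite{PXY}.

\begin{lem}\label{lem-corank}
If $\rk M=\rk N$, then $A^\G_M=1$. If $\rk M=\rk N+1$, then
\[
A^\G_M(w)=\nu_0v^{-1}-\sum_{j=1}^l(\nu_{j-1}-\nu_j)(v_j+v_j^{-1}),
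\]
where $\nu_j$ is the number of flats $F=wF$ with $F\cap N=G_j$ and $\rk F=\rk G_j+1$.
\end{lem}

\begin{proof}
Both statements are clear for $l=0$, and we use induction on $l$. By~\eqref{eq-modular}, a flat disjoint from $N$ has rank at most $\rk M-\rk N$. In the first case $S=0$, so~\eqref{eq-def} gives $A^\G_M=B^{\G'}_{M'}=A^{\G'}_{M'}=1$. In the second case we therefore have $S=\nu_0v$, and by induction
\[
B^{\G'}_{M'}(w;v_1,\dots,v_l)=\nu_1(v_1+v_1^{-1})-\sum_{j=2}^l(\nu_{j-1}-\nu_j)(v_j+v_j^{-1}).
\]
The claim follows from~\eqref{eq-def}.
\end{proof}

For $K_m\subset K_{m+1}$ and $w\in S_m$, each $G_j$ is a set partition, and $\nu_j$ is the number of its blocks fixed by $w$. For the identity element this is $m-\rk G_j$, which yields the formula for complete split graphs in the introduction.

\section{Proof of Theorem~\ref{thm-main}}

From now on $N=\{o\}$. There is only one flag, so we drop $\G$ from the notation and write $q=v_1$. The plan is to expand $A_M$ in a basis that is orthogonal with respect to $\Phi$. Our notation for symmetric functions is that of~\cite{Mac}.

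Put $\chi_j:=q^j+q^{j-2}+\cdots+q^{-j}$ for $j\ge0$, and $\chi_{-1}:=0$. Since $\Delta$ annihilates palindromic polynomials, we have
\begin{align}\label{eq-chi}
\Phi(\chi_j)=\Delta(v^{j+1}+v^{j-1}+\cdots+v^{1-j})=v^{-j-1}.
\end{align}
Let $D:=v^{-1}-q-q^{-1}$, so that $p_a[D]=D^{[a]}$. The next lemma explains why the representations $C_k(t)$ govern every parallel connection.

\begin{lem}\label{lem-D}
For every homogeneous symmetric function $f$ of degree $k$, we have
\[
v^{k+1}\,\Phi(f[D])=\langle f,\mathcal C\rangle.
\]
\end{lem}

\begin{proof}
We may assume that $f=s_\lambda$. Then
\[
s_\lambda[D]=\sum_\mu s_{\lambda/\mu}(v^{-1})\,(-1)^{|\mu|}s_{\mu'}(q,q^{-1}).
\]
A term is nonzero only if $\lambda/\mu$ is a horizontal strip and $\mu'=(a,b)$ has at most two parts. In that case it equals $(-1)^{a+b}v^{a+b-k}\chi_{a-b}$. No such $\mu$ exists if $\lambda_3'>1$. If $\lambda'_3\le1$, then~\eqref{eq-chi} gives
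\[
v^{k+1}\Phi(s_\lambda[D])=\sum_{a,b}(-1)^{a+b}t^b,
\]
summed over $a\in\{\lambda_1'-1,\lambda_1'\}$ and $b\in\{\lambda_2'-1,\lambda_2'\}$ with $a\ge b\ge0$. For each $b<\lambda_1'$ the two values of $a$ cancel. The only term that can remain is $a=b=\lambda_1'=\lambda_2'$. Thus the result is $t^{\ell(\lambda)}$ if $\lambda$ is empty or of the form $(k-2i,2^i)$ with $k-2i\ge2$, and it is zero otherwise. This is the coefficient of $s_\lambda$ in $\mathcal C$.
\end{proof}

Define
\[
b_k:=e_k[D]=(-1)^k(\chi_k-v^{-1}\chi_{k-1}).
\]
Up to sign, these are classical Bernstein-Szeg\H{o} polynomials in $q+q^{-1}$. Telescoping gives
\begin{align}\label{eq-chi-b}
\chi_j=\sum_{k=0}^j(-1)^kv^{k-j}b_k.
\end{align}
By the Pieri rule, $e_je_k$ is the sum of the $s_\lambda$ with $\lambda\vdash j+k$, $\lambda_1\le 2$ and $\ell(\lambda)\ge\max(j,k)$. The only shapes in $\mathcal C$ with at most two columns are the rectangles $(2^i)$, with coefficient $t^i$. Together with Lemma~\ref{lem-D}, this shows that
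\begin{align}\label{eq-orth}
\langle e_je_k,\mathcal C\rangle=\delta_{jk}\,t^k\qquad\text{and}\qquad\Phi(b_jb_k)=\delta_{jk}\,v^{-1}.
\end{align}

\begin{lem}\label{lem-expand}
Let $W$ act on a matroid $M$ of rank $r$, fixing $o$. Then $P^W_{M,k}(t)$ is a polynomial of degree less than $(r-k)/2$, and in particular it is zero for $k\ge r$. For $w\in W$, its character $P_{M,k}(w;t)$ is determined by
\begin{align}\label{eq-expand}
A_M(w;v,q)=\sum_{k=0}^{r-1}v^{k+1-r}P_{M,k}(w;v^2)\,b_k.
\end{align}
\end{lem}

\begin{proof}
Every monomial $v^aq^b$ of $A_M$ satisfies $|a|+|b|\le r-1$. Indeed, in~\eqref{eq-def} this bound holds for $S$ by induction, it is preserved by $\Delta$ and by the substitution $v=q$, and it holds for $\oZ_{M'}(w;q)$ because $\rk M'=r-1$. By Lemma~\ref{lem-prop} and~\eqref{eq-chi-b}, we can therefore write
\[
A_M(w)=\sum_{k\ge0}\alpha_kb_k,
\]
where $\alpha_k$ is a polynomial in $v^{-1}$ of degree at most $r-1-k$.

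By Lemma~\ref{lem-corank}, a triangle has $A=2v^{-1}-q-q^{-1}=v^{-1}+D$ at the identity, and $A=q+q^{-1}=v^{-1}-D$ at the transposition fixing $o$. Let $g\in S_2\wr S_k$ lie over $\sigma\in S_k$. For a cycle $c$ of $\sigma$, let $\varepsilon_c$ be the sign of $g_c\in S_2$, so that $\det g=\sgn(\sigma)\prod_c\varepsilon_c$. Theorem~\ref{thm-modular} gives
\[
\oP_{M\parallel T_k}\bigl((w,g);v\bigr)=\Phi\Bigl(A_M(w)\prod_c\bigl(v^{-|c|}+\varepsilon_c\,p_{|c|}[D]\bigr)\Bigr).
\]
Multiply by $\det g$ and average over $g$. For a fixed $\sigma$, the signs $\varepsilon_c$ are independent and uniformly distributed, so the product is replaced by $\sgn(\sigma)\prod_cp_{|c|}[D]$. The average of this over $\sigma$ is $e_k[D]=b_k$. Since $M\parallel T_k$ has rank $r+k$, the definition of $P_{M,k}$ and~\eqref{eq-orth} yield
\[
v^{-r-k}\,v^{2k}P_{M,k}(w;v^2)=\Phi\bigl(A_M(w)\,b_k\bigr)=v^{-1}\alpha_k.
\]
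Thus $P_{M,k}(w;v^2)=v^{r-1-k}\alpha_k$, which proves all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We compare characters at $w\in W$. Substitute~\eqref{eq-expand} for each $M_c$ into Theorem~\ref{thm-modular} and expand the product. Choosing an index $k_c$ for each cycle $c$ is the same as choosing a vector $\bk$ fixed by $w$. Since $\rk M=1+\sum_i(\rk M_i-1)$, the explicit powers of $v$ in the corresponding term combine to $v^{|\bk|+1}$. Moreover $b_k^{[a]}$ is the value at $D$ of the symmetric function $p_a[e_k]$. Hence Lemma~\ref{lem-D} gives
\begin{align}\label{eq-char}
P_M(w;t)=\sum_{\bk=w\bk}\Bigl\langle\,\prod_cp_{|c|}[e_{k_c}],\ \mathcal C\Bigr\rangle\prod_cP_{M_c,k_c}\bigl(w_c;t^{|c|}\bigr).
\end{align}
The last product is the graded trace of $w$ on $\bigotimes_iP^{W_i}_{M_i,k_i}(t)$.

It remains to identify the inner product. The graded trace of $w$ on $H_\bk(t)$ is
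\[
\frac1{|S_\bk|}\sum_{\sigma\in S_\bk}\sgn(\sigma)\,\langle p_{\widehat w\sigma},\mathcal C\rangle,
\]
where $p_\pi$ denotes the power sum indexed by the cycle type of $\pi$. For each cycle $c$, the permutation $(\widehat w\sigma)^{|c|}$ acts on a chosen block of $c$ by an element $\tau_c\in S_{k_c}$, which is a product of the $|c|$ components of $\sigma$ indexed by $c$. As $\sigma$ varies, the $\tau_c$ are independent and uniformly distributed, and $\sgn\sigma=\prod_c\sgn\tau_c$. On the blocks of $c$, the cycle lengths of $\widehat w\sigma$ are $|c|$ times those of $\tau_c$. Therefore
\[
\frac1{|S_\bk|}\sum_{\sigma\in S_\bk}\sgn(\sigma)\,p_{\widehat w\sigma}=\prod_c\frac1{k_c!}\sum_{\tau\in S_{k_c}}\sgn(\tau)\,p_{|c|}[p_\tau]=\prod_cp_{|c|}[e_{k_c}].
\]
So the term of~\eqref{eq-char} indexed by $\bk$ is the graded trace of $w$ on $H_\bk(t)\otimes\bigotimes_iP^{W_i}_{M_i,k_i}(t)$. By the formula for an induced character, their sum is the character of the right side of~\eqref{eq-main}.
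\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor-two} and~\ref{cor-wreath}]
By~\eqref{eq-orth}, the space $H_{(j,k)}(t)$ has graded dimension $\delta_{jk}t^k$. The group $W_1\times W_2$ acts trivially on it, and Corollary~\ref{cor-two} follows.

For $n$ copies of $M$ and $w\in W\wr S_n$, the right side of~\eqref{eq-char} equals
\[
\Bigl\langle\,\prod_c\sum_\rho\rho(w_c)\,p_{|c|}[f_\rho],\ \mathcal C\Bigr\rangle.
\]
The Frobenius formula for wreath products \cite[Chapter I, Appendix B]{Mac} states that, for independent alphabets $X_\rho$, the coefficient of $\prod_\rho s_{\lambda(\rho)}[X_\rho]$ in $\prod_c\sum_\rho\rho(w_c)p_{|c|}[X_\rho]$ is the value at $w$ of the irreducible character indexed by $(\lambda(\rho))_\rho$. Substituting $X_\rho=f_\rho$ gives Corollary~\ref{cor-wreath}.
\end{proof}

\begin{rem}
The common element can also be deleted, by the argument of~\cite[Theorem 3.2]{BV}. Suppose that $n\ge2$ and that each $M_i$ is simple and connected, of rank at least two. By \cite[Theorem 1.1]{FMV}, the difference $P^W_M(t)+tP^W_{M/o}(t)-P^W_{M\setminus o}(t)$ is a sum over flats $F\not\ni o$ for which $F\cup\{o\}$ is a flat, and each summand has the coefficient of $v^{-1}$ in $\oP_{M/(F\cup\{o\})}$ as a tensor factor. Since $o$ is not a coloop of any $M_i$, this contraction is a direct sum of $n$ matroids of positive rank. The coefficient therefore vanishes by Lemma~\ref{lem-mult}, and
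\[
P^W_{M\setminus o}(t)=P^W_M(t)+t\bigotimes_{i=1}^nP^{W_i}_{M_i/o}(t).
\]
Thus Theorem~\ref{thm-main} also covers $2$-sums of such matroids, and with Theorem~\ref{thm-uniform} it covers generalized theta graphs.
\end{rem}

\begin{rem}\label{rem-sharp}
Corollary~\ref{cor-two} does not extend to the case where $N$ is a triangle. An identity
\[
P_{M_1\parallel_NM_2}(t)=\sum_\gamma t^{d_\gamma}P_{M_1,\gamma}(t)P_{M_2,\gamma}(t),
\]
with real polynomials $P_{M,\gamma}(t)$ attached to each factor, would imply the Cauchy-Schwarz inequality
\[
P_{M_1\parallel_NM_2}(1)^2\le P_{M_1\parallel_NM_1}(1)\,P_{M_2\parallel_NM_2}(1).
\]
Let $M_1$ be the graphic matroid of $K_4$ and let $M_2$ be the Fano matroid. In both, each point of $N$ lies on exactly two further flats of rank two. So all three connections have rank four and $2+3\cdot4=14$ hyperplanes. In the order written, they have $10$, $9$ and $11$ points. The linear coefficient of $P_M(t)$ is the number of hyperplanes minus the number of points~\cite{EPW}, so the three polynomials are $1+4t$, $1+5t$ and $1+3t$. The inequality would read $25\le24$.
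\end{rem}

\section{Proof of Theorem~\ref{thm-uniform}}

By Lemma~\ref{lem-expand}, it is enough to find $A_M$ for a uniform matroid $M$. We first record a consequence of the Pieri rule. As usual, $h_a=0$ for $a<0$.

\begin{lem}\label{lem-pieri}
For every nonempty partition $\mu$ and every $n\ge0$, we have
\[
\ch\Gamma_n(\mu)=\sum_{j\ge0}(-1)^jh_{n-|\mu|-j}\,s_{(\mu,1^j)}.
\]
\end{lem}

\begin{proof}
Let $\lambda\vdash n$. By the Pieri rule, $s_\lambda$ occurs in $h_{n-|\mu|-j}s_{(\mu,1^j)}$ exactly when $\lambda'_a-\mu'_a\in\{0,1\}$ for all $a\ge2$ and $\ell(\lambda)-\ell(\mu)\in\{j,j+1\}$, and then it occurs once. Suppose that the first condition holds. If $\ell(\lambda)>\ell(\mu)$, two consecutive values of $j$ contribute and cancel. If $\ell(\lambda)=\ell(\mu)$, only $j=0$ contributes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
Fix $m$. Regard $A_{U_{m,d}}$ and $B_{U_{m,d}}$ as Laurent polynomials in $v$ and $q$ whose coefficients are class functions on $S_{m+d-1}$. Let $A_d$ and $B_d$ be their coefficientwise images under $\ch$. For $i,j\ge0$, set
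\[
\psi_{i,j}:=s_{(m,2^i,1^j)}+s_{(m+1,2^{i-1},1^{j+1})},
\]
where the first term is omitted if $m=1$ and $i\ge1$, and the second is omitted if $i=0$. We claim that $A_d$ is equal to
\[
\widetilde A_d:=\sum_{\substack{a,i,j\ge0\\ a+2i+j=d-1}}(-1)^jv^{-a}\,h_a\,\psi_{i,j}\,\chi_j.
\]
By~\eqref{eq-chi-b}, we have
\begin{align}\label{eq-tildeA}
\widetilde A_d=\sum_{k\ge0}v^{k+1-d}\,b_k\sum_{i\ge0}t^i\sum_{j\ge k}(-1)^{j-k}h_{d-1-2i-j}\,\psi_{i,j}.
\end{align}
By Lemma~\ref{lem-pieri}, the innermost sum is the Frobenius characteristic of the coefficient of $t^i$ on the right side of Theorem~\ref{thm-uniform}. So the theorem follows from the claim and~\eqref{eq-expand}.

We first show that $\Phi(\widetilde A_d)=\Phi(A_d)$. By \cite[Theorem 3.1]{GPY}, the polynomial $P^{S_{m+d}}_{U_{m,d}}(t)$ has constant term $V_{(m+d)}$, and for $i\ge1$ its coefficient of $t^i$ is
\[
\sum_{b=1}^{\min(m,\,d-2i)}V_{(m+d-2i-b+1,\,b+1,\,2^{i-1})}.
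\]
For all $i\ge0$ this coefficient is $\Gamma_{m+d}(m+1,2^i)$. By Lemma~\ref{lem-pieri}, its Frobenius characteristic is
\begin{align}\label{eq-GPY}
\sum_{j\ge0}(-1)^jh_{d-1-2i-j}\,s_{(m+1,2^i,1^j)}.
\end{align}
Restriction to $S_{m+d-1}$ corresponds to the derivation $\partial=\partial/\partial p_1$, which removes one box from a shape in all possible ways. Thus $\partial h_a=h_{a-1}$ and
\[
\partial s_{(m+1,2^i,1^j)}=\psi_{i,j}+s_{(m+1,2^i,1^{j-1})},
\]
where the last term is absent for $j=0$. Apply $\partial$ to~\eqref{eq-GPY}. The term obtained by differentiating $h$ in the $j$th summand cancels the term containing $s_{(m+1,2^i,1^j)}$ obtained from the $(j+1)$st summand. What remains is $\sum_{j\ge0}(-1)^jh_{d-1-2i-j}\psi_{i,j}$. Comparing~\eqref{eq-expand} with~\eqref{eq-tildeA}, we see that $A_d$ and $\widetilde A_d$ have the same coefficient of $b_0$. Since $\Phi(b_k)=0$ for $k\ge1$ by~\eqref{eq-orth}, they have the same image under $\Phi$.

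We now prove the claim by induction on $d$. The flats of $U_{m,d}$ avoiding $o$ are the subsets of size $a\le d-1$ of the other $m+d-1$ elements, and the corresponding contraction is $U_{m,d-a}$. Hence $B_d=\sum_{a=0}^{d-1}v^ah_aA_{d-a}$. The analogous sum
\[
\widetilde B_d:=\sum_{a=0}^{d-1}v^ah_a\widetilde A_{d-a}=\sum_{a+a'+2i+j=d-1}(-1)^jv^{a-a'}h_ah_{a'}\,\psi_{i,j}\,\chi_j
\]
is palindromic in $v$, as one sees by exchanging $a$ and $a'$. The induction hypothesis, which is vacuous for $d=1$, gives $\widetilde A_d-A_d=\widetilde B_d-B_d$. This difference is palindromic in $v$ and contains no positive power of $v$. It is therefore of the form $\sum_j\gamma_j\chi_j$, with symmetric functions $\gamma_j$ that do not involve $v$ or $q$. Applying $\Phi$ and using~\eqref{eq-chi}, we get $\sum_j\gamma_jv^{-j-1}=0$. Every $\gamma_j$ thus vanishes, and $A_d=\widetilde A_d$.
\end{proof}

\end{document}
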